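\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diag}{\operatorname{diag}}

\title{A Sawtooth Proof of Lin's Bound on $SU(2)$-Cyclic Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin proved that $SU(2)$-cyclic slopes $p_1/q_1$ and $p_2/q_2$ of a nontrivial
knot are at distance at most $|p_1|+|p_2|$, and that half of this bound holds
for $SO(3)$-cyclic slopes. We give a short proof of both statements. Starting
from the Kronheimer--Mrowka nonvanishing theorem, it uses two holonomy
perturbations and one explicit sawtooth function.
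\end{abstract}

\maketitle

\section{Introduction}

\begin{defi}
Let $K\subset S^3$ be a knot, let $r\in\mathbb{Q}\cup\{1/0\}$, and write $K(r)$
for the result of $r$-surgery. For $G=SU(2)$ or $SO(3)$, the slope $r$ is
\emph{$G$-cyclic} if every homomorphism $\pi_1(K(r))\to G$ has cyclic image.
\end{defi}

Slopes are written in lowest terms, and the distance between $r_1=p_1/q_1$ and
$r_2=p_2/q_2$ is $\Delta(r_1,r_2)=|p_1q_2-p_2q_1|$.

Kronheimer and Mrowka \cite{KMdehn} showed that an $SU(2)$-cyclic slope of a
nontrivial knot satisfies $|r|>2$. For surgeries whose fundamental group is
itself cyclic, the theorem of Culler, Gordon, Luecke and Shalen \cite{CGLS}
bounds the distance between two slopes by $1$, unless $K$ is a torus knot. Lin
found the following counterpart, which is the theorem we reprove.

\begin{thm}[Lin \cite{Lin}]\label{main}
Let $r_1=p_1/q_1$ and $r_2=p_2/q_2$ be slopes of a nontrivial knot in $S^3$.
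\begin{itemize}
\item If both are $SU(2)$-cyclic, then $\Delta(r_1,r_2)\le |p_1|+|p_2|$.
\item If both are $SO(3)$-cyclic, then $2\Delta(r_1,r_2)\le |p_1|+|p_2|$.
\end{itemize}
\end{thm}

The same computation gives his refinement for odd numerators.

\begin{cor}[Lin \cite{Lin}]\label{odd}
Let $r_1,r_2$ be $SU(2)$-cyclic slopes of a nontrivial knot, with $p_1$ odd.
Then $2\Delta(r_1,r_2)\le 2|p_1|+|p_2|$. If $p_2$ is odd as well, then
$2\Delta(r_1,r_2)\le |p_1|+|p_2|$.
\end{cor}

The strategy is that of \cite{KMdehn}. Each cyclic slope gives a family of
parallel lines which the boundary holonomies of nonabelian representations must
avoid. One looks for a curve along these lines which gauge theory forces them to
meet. From \cite{Lin} we also take the idea of shearing the plane by a second
holonomy perturbation.

What is new is the curve. We shear so that the lines of the first family become
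exactly vertical, and we use the graph of a \emph{discontinuous} function whose
jumps lie on those lines. The pieces between the jumps need not fit together, so
each can be written down independently. One formula, (\ref{saw}) below, then
replaces Lin's inductive construction of a path. We do not use Zentner's
pillowcase theorem \cite{Z} or the approximation results behind it.

Section 2 states the gauge theory that we quote and derives from it an
intersection property for graphs with jumps. Section 3 proves the theorem and
the corollary, and compares the argument with the earlier ones.

\section{Preliminaries}

Fix a nontrivial knot $K$ with exterior $X$, and let $m,l\subset T=\partial X$
be its meridian and longitude. Put $e(t)=\diag(e^{it},e^{-it})\in SU(2)$. Let
$\mathcal O$ denote the space of smooth, odd, $2\pi$-periodic functions
$\R\to\R$.

We recall Floer's holonomy perturbations \cite{Floer,BD}, following
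\cite[Section 2]{KMdehn}. Write
\[
K(0)=X\cup (T\times[0,2])\cup V,
\]
where $V$ is a solid torus in which $l$ bounds a disc. Let $E\to K(0)$ be the
$U(2)$-bundle with $c_1(E)$ dual to the core of $V$, and trivialize $\det E$
away from this core. A connection $A$ on the adjoint $SO(3)$-bundle of $E$ is
then an $SU(2)$-connection over $X\cup(T\times[0,2])$. Since $\det E$ has
relative degree $\pm1$ on a meridian disc of $V$, the holonomy along
$l\subset\partial V$ is $-1$ whenever $A$ is flat on $V$.

Let $u,v$ be the curves $m,l$ in either order. Regard a thickened torus
$N=T\times[j-1,j]$ as $u\times\Sigma$, where $\Sigma=v\times[j-1,j]$ is oriented
so that $\partial\Sigma=v\times\{j-1\}-v\times\{j\}$. Let $\nu$ be a $2$-form of
integral $1$ supported in the interior of $\Sigma$, pulled back to $N$. For a
connection $A$, let $H$ be the automorphism of $E|_N$ given at each point by the
holonomy around the $u$-circle through that point. A smooth class function
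$\phi$ on $SU(2)$ defines a perturbation $\Phi(A)=\int_\Sigma\phi(H)\,\nu$ of
the Chern--Simons functional $CS$. On $N$ it changes the critical point equation
from $F_A=0$ to
\begin{equation}\label{crit}
F_A=\widehat h(H)\,\nu .
\end{equation}
Here $h$ is a fixed nonzero multiple of $\frac{d}{dt}\phi(e(t))$, and
$\widehat h:SU(2)\to\mathfrak{su}(2)$ is the conjugation-equivariant map with
$\widehat h(e(t))=\diag(ih(t),-ih(t))$. Every $h\in\mathcal O$ arises from some
$\phi$.

The next theorem is our only deep input. It is also the starting point of
\cite{Lin}.

\begin{thm}[Kronheimer--Mrowka \cite{KMP,KMsut}]\label{KM}
For any such perturbations $\Phi_1$ on $T\times[0,1]$ and $\Phi_2$ on
$T\times[1,2]$, the functional $CS+\Phi_1+\Phi_2$ has a critical point.
\end{thm}

Precisely, \cite[Corollary 7.22]{KMsut} says that the instanton Floer homology
of $(K(0),E)$ is nonzero. This group does not depend on the holonomy
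perturbation used to compute it, and a functional without critical points would
give the zero complex. For the independence see \cite{BD} and
\cite[Chapter 5]{D}, or \cite[Section 4]{LPZ} for an account aimed at large
perturbations on thickened tori.

The effect of (\ref{crit}) on holonomy is well known \cite{BD,Lin,Z}; we include
the proof.

\begin{lem}\label{shear}
Let $A$ solve \eqref{crit} on $N$. If its holonomies along $(u,v)$ are conjugate
to $(e(s),e(t))$ on $T\times\{j-1\}$, then they are conjugate to
$(e(s),e(t+h(s)))$ on $T\times\{j\}$.
\end{lem}

\begin{proof}
For every path $\sigma$ in $\Sigma$, the curvature vanishes on the cylinder
$u\times\sigma$. Hence $H$ is parallel on $N$. If $s\in\pi\Z$, then $h(s)=0$ and
$A$ is flat, so the holonomies do not change. Otherwise the eigenspaces of $H$
split $E|_N$ into parallel line bundles $L\oplus L^{-1}$, where $L$ has holonomy
$e^{is}$ along $u$ and curvature $ih(s)\nu$. By Stokes' theorem on $\Sigma$, the
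holonomy of $L$ along $v$ is multiplied by $e^{ih(s)}$.
\end{proof}

\begin{defi}
Let $R_K\subset\R^2$ be the set of $(\theta,\eta)$ for which some representation
$\rho:\pi_1(X)\to SU(2)$ has $\rho(m)=e(\theta)$ and $\rho(l)=e(\eta)$.
\end{defi}

This set is closed, because $\operatorname{Hom}(\pi_1(X),SU(2))$ is compact. It
is invariant under translation by $2\pi\Z^2$ and, by conjugation, under
$(\theta,\eta)\mapsto(-\theta,-\eta)$.

\begin{pro}\label{graph}
Let $c\in\R$. Let $g:[0,\pi]\to\R$ have finitely many discontinuities, with
$g(0)=g(\pi)=0$ and $M=\sup|g|<\pi$. Then there are $x\in[0,\pi]$ and
$y\in[-M,M]$ such that
\[
(x-cy,\ \pi+y)\in R_K,
\]
and such that $y=g(x)$ if $g$ is continuous at $x$.
\end{pro}

\begin{proof}
Extend $g$ to an odd $2\pi$-periodic function, and suppose first that the
extension is smooth. As $M<\pi$, there is $f\in\mathcal O$ with $f(\pi+y)=cy$
for $|y|\le M$. Perturb with $(u,h)=(l,f)$ on $T\times[0,1]$ and with
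$(u,h)=(m,-g)$ on $T\times[1,2]$. Theorem \ref{KM} gives a critical point. It is
flat on $X$, so it determines a point $(\theta,\eta)\in R_K$. Put
$x=\theta+f(\eta)$. By Lemma \ref{shear}, the holonomy angles along $(m,l)$
change across the two thickened tori by
\[
(\theta,\eta)\longmapsto(x,\eta)\longmapsto(x,\eta-g(x)).
\]
Flatness on $V$ gives $\eta-g(x)\equiv\pi \pmod{2\pi}$. So we may take
$\eta=\pi+y$ with $y=g(x)$, and then $\theta=x-cy$. The symmetries of $R_K$ and
$g$ let us replace $(x,y)$ by $(x\pm2\pi,y)$ or $(-x,-y)$, so we can arrange
that $x\in[0,\pi]$.

In general, convolve $g$ with an even, nonnegative bump function of integral $1$
supported in $[-1/n,1/n]$. This gives $g_n\in\mathcal O$ with $|g_n|\le M$, and
the smooth case provides points $(x_n,g_n(x_n))\in[0,\pi]\times[-M,M]$. Pass to
a subsequence converging to some $(x,y)$. Then $(x-cy,\pi+y)\in R_K$, since
$R_K$ is closed. If $g$ is continuous at $x$, then so is its extension, and
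$g_n(x_n)\to g(x)$.
\end{proof}

\begin{rmk}
The perturbations above may be large, but they create no reducible critical
points, even if we scale them by any $\tau\in[0,1]$. Indeed, the same
computation gives $\eta\equiv\pi+\tau g(x)\not\equiv0$, so the holonomy on $X$
is nonabelian.
\end{rmk}

\section{Proof of the Theorem and Corollary}

\subsection{Proof of the main theorem}

For $i=1,2$, suppose that either $k_i=1$ and $r_i$ is $SU(2)$-cyclic, or $k_i=2$
and $r_i$ is $SO(3)$-cyclic. Put
\[
(a_i,b_i)=(k_ip_i,\,k_iq_i),\qquad D=a_1b_2-a_2b_1 .
\]

\begin{lem}\label{lines}
If $(\theta,\eta)\in R_K$ and $0<\eta<2\pi$, then $\theta\notin\pi\Z$, and
$a_i\theta+b_i\eta\notin2\pi\Z$ for $i=1,2$.
\end{lem}

\begin{proof}
A corresponding representation $\rho$ has $\rho(l)\ne1$, so it is nonabelian,
because $l$ is null-homologous in $X$. Since $m$ normally generates $\pi_1(X)$,
it follows that $\rho(m)\neq\pm1$. Now suppose $a_i\theta+b_i\eta\in2\pi\Z$. If
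$k_i=1$, then $\rho$ descends to $\pi_1(K(r_i))$, which is impossible. If
$k_i=2$, then $\rho(m^{p_i}l^{q_i})=\pm1$, so the induced
$SO(3)$-representation descends and therefore has cyclic image. This is
impossible too, since a cyclic subgroup of $SO(3)$ has abelian preimage in
$SU(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $|D|=k_1k_2\,\Delta(r_1,r_2)$, both statements are instances of
\begin{equation}\label{goal}
|D|\le|a_1|+|a_2| .
\end{equation}
Suppose that (\ref{goal}) fails. Then $|b_1|$ and $|b_2|$ are not both at most
$1$, so after renumbering $|b_1|\ge2$. Moreover $a_1\ne0$. Otherwise
$(a_1,b_1)=(0,\pm2)$, and the point with $\eta=\pi$ given by Proposition
\ref{graph} for $g=0$ would contradict Lemma \ref{lines}.

Take $c=b_1/a_1$. At the point $(\theta,\eta)=(x-cy,\pi+y)$ we have
\begin{equation}\label{coords}
a_1\theta+b_1\eta=a_1x+b_1\pi,\qquad
a_2\theta+b_2\eta=a_2x+b_2\pi+\frac{D}{a_1}\,y .
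\end{equation}
Let $Z=\{x\in\R: a_1x+b_1\pi\in2\pi\Z\}$. For $x\notin Z$, let $\bar x$ be the
midpoint of the component of $\R\setminus Z$ containing $x$, so that
$|a_1(x-\bar x)|<\pi$. Write $\langle t\rangle$ for the representative of $t$
modulo $2\pi$ in $(-\pi,\pi]$. Define a sawtooth function on $[0,\pi]$ by
\begin{equation}\label{saw}
g(x)=
\begin{cases}
0 & \text{if } x\in Z,\\[4pt]
\dfrac{a_1}{b_1}\,(x-\bar x) & \text{if } x\notin Z,\ \bar x\in\pi\Z,\\[10pt]
-\dfrac{a_1}{D}\Bigl(a_2(x-\bar x)+\langle a_2\bar x+b_2\pi\rangle\Bigr)
 & \text{if } x\notin Z,\ \bar x\notin\pi\Z .
\end{cases}
\end{equation}
It is continuous off $Z$, and
\[
\sup|g|\le\pi\max\left\{\frac1{|b_1|},\ \frac{|a_1|+|a_2|}{|D|}\right\}<\pi .
\]
If $x$ is $0$ or $\pi$, then $a_1x+b_1\pi\in\pi\Z$, so either $x\in Z$ or
$x=\bar x$. Hence $g(0)=g(\pi)=0$.

Proposition \ref{graph} now gives a point $(\theta,\eta)=(x-cy,\pi+y)\in R_K$
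with $0<\eta<2\pi$, where $y=g(x)$ unless $x\in Z$. According to which line of
(\ref{saw}) applies to $x$, we find, using (\ref{coords}),
\[
a_1\theta+b_1\eta\in2\pi\Z,\qquad\text{or}\qquad \theta=\bar x\in\pi\Z,
\]
or
\[
a_2\theta+b_2\eta=(a_2\bar x+b_2\pi)-\langle a_2\bar x+b_2\pi\rangle\in2\pi\Z .
\]
Each of these contradicts Lemma \ref{lines}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{odd}]
If $p_i$ is odd, then $H^2(K(r_i);\Z/2)=0$, so every $SO(3)$-representation of
$\pi_1(K(r_i))$ lifts to $SU(2)$. Thus $r_i$ is $SO(3)$-cyclic. Apply
(\ref{goal}) with $(k_1,k_2)=(2,1)$ or $(2,2)$.
\end{proof}

\subsection{Relation with earlier proofs}

Lin's argument \cite{Lin} also begins with Theorem \ref{KM} and versions of
Lemmas \ref{shear} and \ref{lines}. He then computes the spacing of the
intersection points of the two families of lines, and builds a path by moving
alternately to the lowest and the highest available intersection point. Slopes
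of equal and of opposite sign are treated separately. In the first case the path
is made monotone by a shear whose slope lies strictly between $r_1$ and $r_2$.
The path touches the lines $\eta\in2\pi\Z$, and moving it off them requires the
deformation theory of the trivial representation. None of these steps occurs
above, and neither does the bound $|r|>2$.

The theorem can also be deduced from Zentner's later result
\cite[Theorem 7.1]{Z}, which implies that $R_K$ contains a path crossing the
strip $0<\eta<2\pi$. As in Sivek and Zentner \cite[Proposition 3.1]{SZ}, each
$a_i\theta+b_i\eta$ varies by at most $2\pi$ along such a path, and eliminating
$\theta$ gives (\ref{goal}). On that route the work lies in producing the path.
Besides the nonvanishing theorem and Lemma \ref{shear}, Zentner's proof realizes
isotopies of curves by area-preserving isotopies. It approximates these by long
compositions of shears, using Fourier series and estimates on flows. It then
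applies Alexander duality to the image of the character variety, using the fact
that this image is a finite graph. In the present proof, the mollification in
Proposition \ref{graph} and the formula (\ref{saw}) take the place of all of
this.

\end{document}
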